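# A short proof of the critical Hardy–Rellich–Lieb–Thirring inequalities in dimensions one and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ekholm and Enblom proved Lieb–Thirring inequalities, including the critical exponent, for the bi-Laplacian minus the sharp Hardy–Rellich term on the half-line and in $\mathbb R^3$, and for a family of fourth-order half-line operators. We prove their three theorems by one elementary argument, based on Taylor's formula on dyadic cubes. It treats all exponents and all admissible potentials at once, and it assumes no Lieb–Thirring, Hardy or Sobolev inequality.

## 1. The theorem and earlier work

Let $h$ be one of the following quadratic forms on $C_0^\infty(\Omega)$.

**(I)** $d=1$, $\Omega=(0,\infty)$, and
$$h[u]=\int_\Omega\Big(|u''|^2-\frac9{16}\frac{|u|^2}{x^4}\Big)dx .$$

**(II)** $d=3$, $\Omega=\mathbb R^3\setminus\{0\}$, and
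$$h[u]=\int_\Omega\Big(|\Delta u|^2-\frac9{16}\frac{|u|^2}{|x|^4}\Big)dx .$$

**(III)** $d=1$, $\Omega=(0,\infty)$, $\alpha\ge0$, $\beta\in\mathbb R$, and
$$h[u]=\int_\Omega\Big|\big(x^{-\alpha}(x^{-\beta}u)'\big)'\Big|^2x^{2(\alpha+\beta)}\,dx .$$

In (I) and (II), $9/16$ is the sharp Hardy–Rellich constant.

**Theorem.** *Let*
$$0\le\nu<4-d,\qquad \gamma\ge\frac{4-d-\nu}{4},\qquad p=\gamma+\frac{d+\nu}{4},$$
*and let $V\ge0$ satisfy $V^p|x|^\nu\in L^1(\Omega)$. Then the form $h[u]-\int V|u|^2$ on $C_0^\infty(\Omega)$ is bounded below and closable in $L^2(\Omega)$. The self-adjoint operator $H$ of its closure has discrete negative spectrum, and*
$$\operatorname{tr}H_-^\gamma\le C(d,\nu,\gamma)\int_\Omega V(x)^p\,|x|^\nu\,dx .$$

### What was known

Ekholm and Enblom [EE, Theorems 2.1–2.3] obtained case (I), case (II) with $\nu=0$, and case (III) with $\beta\ge0$ and $\nu\le2\beta$.

Without the Hardy term, the critical inequality is due to Weidl [W] for second order and to Netrusov and Weidl [NW] for higher order. Recent treatments are [FLW] and [R]. The second-order analogue of (I) is due to Ekholm and Frank [EF]. Frank's short proof of Hardy–Lieb–Thirring inequalities [F] covers $(-\Delta)^s$ for $s<d/2$, so it applies to the bi-Laplacian only when $d\ge5$.

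To my knowledge, [EE] contains the only previous proof of these three results. It has five stages:

1. A spectral analysis of weighted operators on intervals $(b,b+1)$, uniformly in $b$. Its central estimate separates small and large $b$ and requires bounds on four double integrals.
2. Neumann bracketing, which gives the critical half-line inequality.
3. The Aizenman–Lieb argument, which gives larger $\gamma$.
4. In $\mathbb R^3$, a splitting of the operator and the potential into radial and non-radial parts. The non-radial part is handled by quoting the critical inequality of [NW].
5. An approximation argument for general $V$.

### What is new

The proof below rests on two observations.

- Each of the three forms dominates the same weighted Hessian energy (Lemma 1). This removes $\alpha$, $\beta$ and the splitting of the operator. It also makes the local zero modes affine functions.
- If Taylor's formula on a dyadic cube is based in the corner farthest from the origin, a single inequality, (3) below, controls the weight. Cubes near the origin and far from it are then treated alike (Lemma 2).

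A count of linear conditions finishes the proof. No operators on subdomains are introduced, and stages 3–5 disappear.

The result is also slightly stronger than in [EE]. In (II), weights $0<\nu<1$ are allowed. In (III), there is no restriction on $\beta$, and the constant does not depend on $\alpha$ or $\beta$.

The general tools are classical. Estimating eigenvalue sums through cells adapted to $V$ is the method of [W, NW], and Hölder's inequality is used to treat all $\gamma$ in [R]. Adaptive dyadic partitions go back to Birman and Solomyak [BS], and Lemma 3 is close to the covering lemma of [LNP]. Averaged Taylor polynomials go back to Sobolev; see [DS]. A ground state substitution is used in [EF]. Logarithmic variables are standard for Rellich inequalities; see [CM].

### Notation

For $u\in C_0^\infty(\mathbb R^d\setminus\{0\})$, define $v$ and $g$ by
$$u=|x|^{(4-d)/2}\,v,\qquad g=|x|^{(4-d)/2}\,|D^2v| ,$$
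where $|D^2v|^2=\sum_{i,j}|\partial_i\partial_jv|^2$. Functions on $\Omega$ are extended by zero to $\mathbb R^d$.

A *dyadic cube* is a set $Q=2^k(n+[0,1)^d)$ with $k\in\mathbb Z$ and $n\in\mathbb Z^d$. Its side length is $\ell_Q=2^k$. Any two dyadic cubes are nested or disjoint.

## 2. A common lower bound

**Lemma 1.** *In all three cases, $h[u]\ge\frac18\int g^2\,dx$ for $u\in C_0^\infty(\Omega)$.*

*Proof.* We may take $u$ real. Put $r=|x|=e^t$ and $T=-\partial_t^2\ge0$. Write $\langle M\rangle$ for the inner product $(v,Mv)$, taken in $L^2(\mathbb R,dt)$ if $d=1$ and in $L^2(\mathbb R\times\mathbb S^2,dt\,d\omega)$ if $d=3$. We use repeatedly that
$$(M+c\,\partial_t)^*(M+c\,\partial_t)=M^2+c^2T$$
when $c$ is real and $M$ is symmetric and commutes with $\partial_t$.

*Case (III).* Put $a=\beta-\frac32$ and $b=\alpha+\beta-\frac12$. Since $u=x^{3/2}v$,
$$x^{\alpha+\beta}\big(x^{-\alpha}(x^{-\beta}u)'\big)'=x^{-1/2}(\partial_t-a)(\partial_t-b)v .$$
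Hence
$$h[u]=\big\langle (T+a^2)(T+b^2)\big\rangle. \tag{1}$$
The choice $\alpha=0$, $\beta=\frac32$ shows that $\int g^2=\langle T^2+T\rangle$. In general $b-a=\alpha+1\ge1$, so $a^2+b^2\ge\frac12$. Therefore $h[u]\ge\frac12\int g^2$.

*Case (I).* Formula (1) with $\alpha=\beta=0$ gives $\int|u''|^2=\langle T^2+\frac52T+\frac9{16}\rangle$. Also $\int x^{-4}u^2=\langle1\rangle$. Thus $h[u]=\langle T^2+\frac52T\rangle\ge\int g^2$.

*Case (II).* Let $\Lambda=-\Delta_{\mathbb S^2}$ and $S=T+\Lambda$. Then $r^2\Delta=\partial_t-S$ and $dx=r^3\,dt\,d\omega$. Since $u=r^{1/2}v$, we have $r^2\Delta u=r^{1/2}(2\partial_t+\frac34-S)v$. Hence
$$h[u]=\big\langle (S-\tfrac34)^2+4T-\tfrac9{16}\big\rangle=\big\langle S^2-\tfrac32S+4T\big\rangle .$$
Next, multiply the identity
$$|D^2v|^2-(\Delta v)^2=\Delta|\nabla v|^2-\sum_{i,j}\partial_i\partial_j(\partial_iv\,\partial_jv)$$
by $r$ and integrate by parts. Since $\Delta r=2/r$ and the Hessian of $r$ is non-negative,
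$$\int g^2\,dx\le\int r(\Delta v)^2\,dx+2\int\frac{|\nabla v|^2}{r}\,dx=\langle S^2+T\rangle+2\langle S\rangle .$$
Consequently
$$8h[u]-\int g^2\,dx\ \ge\ \big\langle 7T^2+14T\Lambda+17T+7\Lambda(\Lambda-2)\big\rangle .$$
Every term on the right is non-negative, because $T$ and $\Lambda$ are commuting non-negative operators and the spectrum of $\Lambda$ is $\{0,2,6,\dots\}$. ∎

## 3. Taylor's formula on a dyadic cube

**Lemma 2.** *Let $0\le\theta<4-d$. There are a constant $K=K(d,\theta)$ and, for each dyadic cube $Q$, a linear map $P_Q$ from $C_0^\infty(\mathbb R^d\setminus\{0\})$ to the affine functions on $\mathbb R^d$, such that*
$$|u(x)|^2\le K\,|x|^\theta\,\ell_Q^{\,4-d-\theta}\int_Q\big(g^2+\ell_Q^{-4}|u|^2\big),\qquad x\in Q\setminus\{0\}. \tag{2}$$
*If $P_Qu=0$, the term $\ell_Q^{-4}|u|^2$ can be omitted.*

*Proof.* Replacing $u(x)$ by $u(\ell x)$ replaces $g(x)$ by $\ell^2g(\ell x)$, so (2) is scale invariant. After a dilation and coordinate reflections, it suffices to treat $Q=n+[0,1]^d$ with all $n_i\ge0$.

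Fix a non-negative function in $C_0^\infty((\frac12,1)^d)$ with integral $1$, and let $\phi$ be its translate by $n$. Put $s=4-d-\theta>0$. Below, $C$ depends only on $d$.

For $x\in Q$, $z\in\operatorname{supp}\phi$ and $0<\tau\le1$, let $y=x+\tau(z-x)\in Q$. We have $z_i\ge n_i+\frac12\ge\frac12\max(x_i,1)$, and therefore $y_i\ge\frac12\max(x_i,\tau)$. Thus $2|y|\ge\max(|x|,\tau)$, which gives
$$|x|^{s}\,\tau^{\theta}\le(2|y|)^{4-d}. \tag{3}$$

Taylor's formula at $z$ reads
$$v(x)=v(z)+(x-z)\cdot\nabla v(z)+\int_0^1\tau\,(x-z)\cdot D^2v(y)(x-z)\,d\tau .$$
Integrate it against $\phi(z)\,dz$. The first two terms give an affine function of $x$, which we call $P_Qu$. Call the remaining term $R$, so that
$$|x|^{-\theta/2}u(x)=|x|^{s/2}v(x)=|x|^{s/2}P_Qu(x)+|x|^{s/2}R(x). \tag{4}$$

An integration by parts gives
$$P_Qu(x)=\int\big[(d+1)\phi(z)+(z-x)\cdot\nabla\phi(z)\big]\,v(z)\,dz .$$
By (3) with $\tau=1$, it follows that
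$$|x|^{s/2}|P_Qu(x)|\le C\int_Q|u|\le C\|u\|_{L^2(Q)} .$$

For $R$, use (3), the Cauchy–Schwarz inequality, and the substitution $z\mapsto y$, whose Jacobian is $\tau^d$:
$$|x|^{s/2}|R(x)|\le C\int_0^1\tau^{1-\theta/2}\int\phi(z)\,g(y)\,dz\,d\tau\le C\|g\|_{L^2(Q)}\int_0^1\tau^{1-\theta/2-d/2}\,d\tau .$$
The last integral equals $2/s$. Inserting these two bounds into (4) proves both assertions. ∎

## 4. Choosing the cubes

**Lemma 3.** *Let $\mu$ be a finite Borel measure on $\mathbb R^d$ and let $\sigma,\varepsilon>0$. There is a family $\mathcal F$ of disjoint dyadic cubes, covering $\mathbb R^d$ up to a $\mu$-null set, such that*
$$\ell_Q^{\sigma}\,\mu(Q)\le\varepsilon\quad(Q\in\mathcal F),\qquad\qquad\sum_{Q\in\mathcal F}\ell_Q^{-\sigma}\le\frac{2^{d+\sigma}}{1-2^{-\sigma}}\,\frac{\mu(\mathbb R^d)}{\varepsilon}.$$

*Proof.* Call a dyadic cube *heavy* if $\ell_Q^\sigma\mu(Q)>\varepsilon$, and *light* otherwise. A dyadic cube containing a heavy cube is heavy. Since $\mu$ is finite, all cubes below a certain size are light.

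Let $\mathcal F$ consist of the maximal light cubes, that is, the light cubes whose parent is heavy. They are disjoint. The dyadic cubes containing a given point increase to the half-open orthant containing that point. They are eventually heavy unless this orthant is $\mu$-null. So $\mathcal F$ covers every orthant that is not $\mu$-null.

Each $Q\in\mathcal F$ is one of the $2^d$ children of a heavy cube. Each heavy cube contains a minimal heavy cube $M$. For each $k\ge0$, exactly one dyadic cube of side $2^k\ell_M$ contains $M$. Therefore
$$\sum_{Q\in\mathcal F}\ell_Q^{-\sigma}\le2^{d+\sigma}\sum_{Q\text{ heavy}}\ell_Q^{-\sigma}\le\frac{2^{d+\sigma}}{1-2^{-\sigma}}\sum_{M\text{ minimal heavy}}\ell_M^{-\sigma}.$$
The minimal heavy cubes are disjoint and satisfy $\ell_M^{-\sigma}<\mu(M)/\varepsilon$. So the last sum is at most $\mu(\mathbb R^d)/\varepsilon$. ∎

## 5. Proof of the theorem

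The hypotheses give $\gamma>0$ and $p\ge1$. Apply Lemma 2 with $\theta=\nu/p<4-d$. Then apply Lemma 3 with
$$d\mu=V^p|x|^\nu\,dx,\qquad\sigma=4\gamma,\qquad\varepsilon=(8K)^{-p}.$$

For $Q\in\mathcal F$, Hölder's inequality and the relation $4p-d-\nu=4\gamma$ give
$$\ell_Q^{\,4-d-\theta}\int_QV|x|^\theta\,dx\le\ell_Q^{\,4-(d+\nu)/p}\mu(Q)^{1/p}=\big(\ell_Q^{4\gamma}\mu(Q)\big)^{1/p}\le\frac1{8K}.$$
Multiplying (2) by $V(x)$ and integrating over $Q$, we obtain
$$\int_QV|u|^2\le\frac18\int_Q\big(g^2+\ell_Q^{-4}|u|^2\big), \tag{5}$$
where the last term can be omitted if $P_Qu=0$.

For $E>0$, let $\mathcal F_E=\{Q\in\mathcal F:\ell_Q^{-4}>E\}$. Since $\sum_{Q\in\mathcal F}\ell_Q^{-4\gamma}<\infty$, this set is finite, and it is empty for large $E$. Moreover, $V=0$ almost everywhere outside $\bigcup\mathcal F$. Summing (5) over $\mathcal F$ and using Lemma 1 gives, for $u\in C_0^\infty(\Omega)$,
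$$h[u]-\int V|u|^2\ge-E\|u\|^2\qquad\text{if }P_Qu=0\text{ for all }Q\in\mathcal F_E. \tag{6}$$

*The operator.* For large $E$ the condition in (6) is void, so the form is bounded below. Applying this conclusion to $2V$ yields a constant $c$ such that
$$\tfrac12h[u]-c\|u\|^2\le h[u]-\int V|u|^2\le h[u].$$
Thus the form norms with and without $V$ are equivalent. The form $h$ comes from a non-negative symmetric operator on $C_0^\infty(\Omega)$, so it is closable. Hence the form with $V$ is closable too.

*The eigenvalues.* Let $N(E)$ be the rank of the spectral projection of $H$ for $(-\infty,-E)$. By the variational principle (Glazman's lemma), $N(E)$ is the supremum of the dimensions of subspaces of the form core $C_0^\infty(\Omega)$ on which $h[u]-\int V|u|^2<-E\|u\|^2$ for all $u\ne0$.

Each equation $P_Qu=0$ amounts to at most $d+1$ linear conditions. So (6) gives
$$N(E)\le(d+1)\,\#\mathcal F_E<\infty .$$
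The negative spectrum is therefore discrete, and
$$\operatorname{tr}H_-^\gamma=\gamma\int_0^\infty E^{\gamma-1}N(E)\,dE\le(d+1)\sum_{Q\in\mathcal F}\ell_Q^{-4\gamma}\le\frac{(d+1)\,2^{d+4\gamma}(8K)^p}{1-2^{-4\gamma}}\int_\Omega V^p|x|^\nu\,dx .$$
Since $K=K(d,\nu/p)$, the constant depends only on $d$, $\nu$ and $\gamma$. ∎
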